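# Phase Retrieval of Low-Rank Matrices Is Hard Without an Anchor

Claude

*Autonomous unpublished manuscript*

## Abstract

A $d\times d$ matrix of rank one is stably determined by about $d$ phaseless Gaussian measurements. Anchored regression recovers it from $O(d\log d)$ of them once a rough estimate, the anchor, is supplied. Whether the anchor can be computed from a comparable number of measurements was left open.

We give a negative answer by reduction from bipartite planted clique. Suppose that planted clique is hard when one side of the graph is divided into parts of arbitrary sizes. Then polynomial-time algorithms need $d^{2-o(1)}$ measurements, even when the noise level tends to zero. With fewer, they cannot tell the intensities from numbers that are independent of the measurement matrices. Since $O(d^2)$ measurements suffice for matrices of full rank, low rank does not improve the exponent.

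Under the established conjecture, in which the parts have equal sizes, we obtain the same exponent in two settings. In the first, the noise level grows arbitrarily slowly. In the second, the noise level is an arbitrarily small constant and the measurement covariance is unknown but arbitrarily close to the identity.

## 1 Introduction

Let $X_\sharp$ be an unknown real $d\times d$ matrix of low rank, observed through the intensities
$$
y_m=|\langle\Phi_m,X_\sharp\rangle|^2+\xi_m,\qquad m=1,\dots,M. \tag{1}
$$
The $\Phi_m$ have independent standard Gaussian entries and the $\xi_m$ are noise. If the rank is ignored, PhaseLift recovers $X_\sharp$ stably from $O(d^2)$ measurements [7]. If computation is ignored, the number needed is governed by the degrees of freedom [8].

Lee, Bahmani, Eldar and Romberg [1] asked for an efficient method that attains the second benchmark. They proved that a convex program recovers a well-conditioned matrix of rank $r$ from $O(rd\log d)$ measurements, with error proportional to the noise, provided that it is given an anchor $X_0$ correlated with $X_\sharp$. They computed an anchor from the data when both $X_\sharp$ and the $\Phi_m$ have rank one. For Gaussian $\Phi_m$, their initialization needs a prior estimate of the row space.

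We show that, under planted clique assumptions, no efficient algorithm can dispense with such prior information. This holds already for a uniformly random matrix of rank one. We treat two scenarios.

The first is the model (1) itself. A sample consequence of Theorem 4.1 is that for $M=d^{1.99}$ and Gaussian noise of standard deviation $\exp(-(\log d)^{0.49})$, every polynomial-time estimate is asymptotically orthogonal to $X_\sharp$. This theorem assumes a bipartite planted clique conjecture in which the parts may have unequal sizes. That is an extension of a conjecture of Brennan and Bresler [2], and we do not know that it follows from theirs. We do prove that it has at least as much support from low-degree polynomials.

The second scenario, Theorem 4.2, uses only the conjecture of [2]. In return, either the noise grows arbitrarily slowly, or the measurements are only nearly isotropic.

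The main difficulty is the small noise. When $y_m\approx0$, the matrix $\Phi_m$ is almost orthogonal to $X_\sharp$, and a reduction must produce such matrices without knowing $X_\sharp$. Adding a signal to independent noise cannot lower the variance in any direction.

We instead generate $\Phi_m$ one entry at a time, so that the partial sums of $\langle\Phi_m,X_\sharp\rangle$ form a Gaussian bridge ending near $\pm\sqrt{y_m}$. The drift of the bridge involves products of unknown signs. The graph supplies very noisy estimates of these products, and their errors serve as the randomness of the bridge.

One scale of coordinates removes only a small fraction of the remaining variance, so we use $R$ scales. Their costs in the planted clique problem add in squares, while their gains add linearly. The resulting factor $\sqrt R$ drives the noise to zero.

## 2 Assumption: Planted bicliques with a partitioned side

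Let $V$ be a disjoint union of $k$ parts of sizes $q_1,\dots,q_k$. We observe a matrix $B\in\{\pm1\}^{V\times[N]}$.

- Under the *null* law, its entries are independent and uniform.
- Under the *planted* law, $S$ consists of one independent uniform vertex from each part, and $S'$ is a uniform $K$-subset of $[N]$. The entries in $S\times S'$ equal $1$, and the others are independent and uniform.

A sequence of such problems, indexed by $d$, is *admissible* if $k,K,N$ and all $q_j$ lie between $d^{1/C}$ and $d^C$ for some constant $C$, and
$$
\sum_{j=1}^k\frac1{q_j}\to0,\qquad \frac{K^2}{N}\to0. \tag{2}
$$
Condition (2) says that two independent copies of $S$, or of $S'$, have vanishing expected overlap. For equal parts, its first half reads $k=o(\sqrt{|V|})$.

Two sequences of laws are *indistinguishable* if, for every randomized polynomial-time test, the two acceptance probabilities differ by $o(1)$. As is customary, real arithmetic and Gaussian sampling have unit cost, and parameter sequences are efficiently computable.

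**Conjecture 2.1** ($k$-part bipartite planted clique [2]). *For every admissible sequence with $q_1=\dots=q_k$, the null and planted laws are indistinguishable.*

**Conjecture 2.2** (unequal parts). *The same holds for every admissible sequence.*

A standard form of evidence for such conjectures is a bound on the degree-$\ell$ part of the likelihood ratio [2, 15]. Its squared norm is
$$
\mathrm{LD}_\ell=\sum_{|E|\le\ell}\Big(\mathbb E_{\rm planted}\prod_{e\in E}B_e\Big)^2,
$$
where $E$ ranges over sets of entries. By this measure, equal parts are the easiest case.

**Lemma 2.3.** *For every $\ell$, replacing all part sizes by $q=\lfloor k/\sum_jq_j^{-1}\rfloor$ does not decrease $\mathrm{LD}_\ell$.*

*Proof.* If $E$ touches the rows $I$ and the columns $I'$, the expectation equals $\mathbb P(I\subset S)\,\mathbb P(I'\subset S')$. Moreover, $\sum_{|I|=s}\mathbb P(I\subset S)^2$ is the elementary symmetric polynomial $e_s(1/q_1,\dots,1/q_k)$. Hence $\mathrm{LD}_\ell$ is a combination of these polynomials with nonnegative coefficients that do not depend on the $q_j$. Maclaurin's inequality gives $e_s\le\binom ks q^{-s}$. ∎

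## 3 Related Work

Efficient algorithms for low-rank phase retrieval exploit special measurements, such as column-wise ones [13] or rank-one ones [1]. We know of no earlier hardness reduction for the Gaussian model (1).

The closest results concern sparse vectors, for which Cai, Li and Ma [9] conjectured a quadratic gap between the statistical and computational sample sizes. Statistical query and low-degree evidence appears in [10, 11].

Brennan and Bresler [2] gave a reduction for mixtures of sparse regressions. They identified the need for samples with reduced variance in a hidden direction, a *negative spike*, and produced them by inverting a sample covariance matrix. This takes many more samples than active dimensions, and the signal-to-noise ratio is polynomially small. Lou, Bresler and Pananjady [3] transferred that hardness to sparse phase retrieval.

The equivalence of spiked matrix models in [4] concerns positive spikes with at least as many samples as dimensions. The hardness of strong negative spikes has itself been used as an assumption [12]. Our reduction produces a negative spike that removes almost all the variance, with fewer samples than dimensions.

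Several auxiliary steps use known ideas. Treating vertex neighborhoods as samples goes back to Berthet and Rigollet [6]. Flattening a partitioned clique by orthogonal designs comes from [2]. Bresler and Harbuzova [5] use a central limit theorem to pass from parities to Gaussian tensors. Lemma 5.4 is a variant of a result of [3], whose method of signed kernels and rejection sampling we follow. The new ingredients are the sampler of Theorem 5.2 and its use across scales.

## 4 Main Results

Throughout, $X_\sharp=uv^\top$, where $u$ and $v$ are independent and uniform on the unit sphere of $\mathbb R^d$. A lower bound for this prior applies to any algorithm for matrices of rank at most $r$.

With independent $w_m\sim\mathcal N(0,1)$, we consider noise before and after the modulus:
$$
y_m=(\langle\Phi_m,X_\sharp\rangle+\sigma w_m)^2, \tag{3}
$$
$$
y_m=\langle\Phi_m,X_\sharp\rangle^2+\sigma w_m. \tag{4}
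$$
Let $\mathsf P$ be the law of $(\Phi_m,y_m)_{m\le M}$. Under $\mathsf Q$, the $y_m$ have the same law as under $\mathsf P$, and the $\Phi_m$ are standard Gaussian matrices independent of them.

### 4.1 Sample complexity

**Theorem 4.1.** *Assume Conjecture 2.2. Let $L=\log_2(d^2/M)$, and suppose that*
$$
\frac{L}{(\log\log d)^2}\to\infty,\qquad \sigma\ge\exp\big(-o(\sqrt L)\big). \tag{5}
$$
*Then $\mathsf P$ and $\mathsf Q$ are indistinguishable, in both models (3) and (4).*

For example, (5) allows $M=d^2\exp(-(\log\log d)^3)$ with $\sigma$ any fixed negative power of $\log d$. The exponent $2$ is optimal by [7].

**Theorem 4.2.** *Assume Conjecture 2.1. Fix $\theta>0$, let $M\le d^{2-\theta}$, and consider model (3).*

*(a) If $\sigma\to\infty$, however slowly, then $\mathsf P$ and $\mathsf Q$ are indistinguishable.*

*(b) Fix $\sigma>0$ and $\delta\in(0,1]$. There is a random covariance $\Sigma$, jointly distributed with $X_\sharp$ and satisfying*
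$$
\Sigma\succeq I,\qquad \|\Sigma-I\|_{\rm F}\le\delta,
$$
*such that $\mathsf P$ and $\mathsf Q$ are indistinguishable when $\mathsf P$ uses measurements $\mathrm{vec}(\Phi_m)\sim\mathcal N(0,\Sigma)$. The vector $\mathrm{vec}(X_\sharp)$ is an eigenvector of $\Sigma$ with a deterministic eigenvalue.*

**Remark 4.3.** Part (b) uses Conjecture 2.1 only where both quantities in (2) are polynomially small.

Its perturbation is small in the Frobenius norm, with no dimensional factor. By Pinsker's inequality, $\mathcal N(0,\Sigma)$ is within total variation distance $\delta$ of $\mathcal N(0,I)$. The data in (b) therefore also arise from exactly isotropic measurements when an adversary replaces each pair $(\Phi_m,y_m)$ with probability at most $\delta$.

### 4.2 Hardness of initialization

**Corollary 4.4.** *In the setting of Theorem 4.1 or 4.2, suppose that a polynomial-time algorithm computes from the data a matrix $X_0$ with $\|X_0\|_{\rm F}=1$. Then, with probability $1-o(1)$,*
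$$
|\langle X_0,X_\sharp\rangle|\le d^{-1/3}.
$$

The recovery guarantee of [1] requires this correlation to be bounded away from zero.

## 5 Proof of Main Results

We map the graph to a spiked Gaussian matrix, and that matrix to phase retrieval data. The null and planted laws are sent to within total variation distance $o(1)$ of $\mathsf Q$ and $\mathsf P$. The letter $C$ denotes numerical constants.

### 5.1 Sampling Gaussian vectors with unknown signs

Divide the parts of $V$ into disjoint *groups*. Group $i$ has $k_i$ parts of a common size $p_i$, which is a power of two. Its *size* is $n_i=k_ip_i$ and its *load* is $\kappa_i=k_i/p_i$. The first sum in (2) is the total load.

In each part, apply the $\pm1$ Hadamard matrix to the indicator of $S$. This gives a vector $\omega_i\in\{\pm1\}^{n_i}$ for each group.

A *block* is a nonempty set of groups. Given distinct blocks $\mathcal B_0,\dots,\mathcal B_R$, put
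$$
D_l=\prod_{i\in\mathcal B_l}n_i,\qquad \epsilon^{(l)}=\bigotimes_{i\in\mathcal B_l}\omega_i\in\{\pm1\}^{D_l},\qquad J=\sum_{l=0}^RD_l.
$$
The next lemma is proved in Appendix A.

**Lemma 5.1.** *Suppose that each block has at most $s$ groups. Define*
$$
\lambda_l=\frac{K}{\sqrt{(9^s+1)N}}\prod_{i\in\mathcal B_l}\sqrt{\kappa_i},\qquad b_l=\frac{\lambda_l}{\sqrt{D_l}},\qquad h=\big(\sqrt{b_l}\,\epsilon^{(l)}\big)_{l=0}^R\in\mathbb R^J.
$$
*Let $G$ be a $J\times J$ matrix of independent standard Gaussians. There is a randomized polynomial-time map $B\mapsto Y$ whose output is within total variation distance $C(J^3/\sqrt N+J^2K/N)$ of*

- *$G$, under the null law;*
- *$hh^\top+G$, under the planted law conditioned on $S$ and $S'$.*

Thus the magnitudes of the entries of $h$ are known, and only their signs are hidden. Block $0$ will supply the missing signs of the measurements.

Number the coordinates of blocks $1,\dots,R$ by $\alpha=1,\dots,D$, in block order. Let $\epsilon\in\{\pm1\}^D$ collect their signs, and write $b_{(\alpha)}=b_l$ when $\alpha$ lies in block $l$.

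A *template* is a Gaussian vector $(z,a)\in\mathbb R\times\mathbb R^D$ generated, with known coefficients, by
$$
a_\alpha=c_{\alpha0}z+\sum_{1\le\beta<\alpha}c_{\alpha\beta}a_\beta+\sqrt{v_\alpha}\,g_\alpha, \tag{6}
$$
where $z,g_1,\dots,g_D$ are independent standard Gaussians. Its *gains* are
$$
\gamma_{l0}=\sqrt{D_l}\,\max|c_{\alpha0}|,\qquad \gamma_{lj}=\sqrt{D_lD_j}\,\max|c_{\alpha\beta}|\quad(1\le j\le l).
$$
The maxima are over $\alpha$ in block $l$ and $\beta<\alpha$ in block $j$. We write $\odot$ for the entrywise product.

**Theorem 5.2.** *Suppose that $D_l\ge M$ and $\lambda_l\ge\lambda$ for $0\le l\le R$. Consider a template with $\mathrm{Cov}(a)\preceq2I$ and $\frac12\le v_\alpha\le1$ such that, for $1\le l\le R$,*
$$
4\gamma_{l0}^2\sqrt{\frac{D_0}{D_l}}\,\log M+18\sum_{j=1}^l\gamma_{lj}^2\sqrt{\frac{D_j}{D_l}}\le\frac{\lambda^2}2. \tag{7}
$$
*Put $\nu=2/M+Re^{-M/2}$. There is a randomized polynomial-time map from $Y$ to $M$ pairs in $\mathbb R^D\times\mathbb R$ with the following properties.*

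1. *If $Y=hh^\top+G$, the output is within total variation distance $\nu$ of $M$ independent copies of $(\epsilon\odot a,\,z^2)$.*
2. *If $Y=G$, it is within $\nu+\big(M\sum_\alpha(1-v_\alpha)^2\big)^{1/2}$ of $M$ independent copies of $(g,z^2)$, where $g\sim\mathcal N(0,I_D)$ is independent of $z$.*

*Proof.* Denote the first $M$ coordinates of block $0$ by $\bar1,\dots,\bar M$, and draw $\zeta\sim\mathcal N(0,I_M)$. We construct the columns $A_1,\dots,A_D\in\mathbb R^M$ of a matrix $A$ in order. At step $\alpha$, compute
$$
\mathbf C_\alpha=\frac{c_{\alpha0}^2}{b_{(\alpha)}b_0}\,\mathrm{diag}(\zeta_1^2,\dots,\zeta_M^2)+\sum_{1\le\beta<\alpha}\frac{c_{\alpha\beta}^2}{b_{(\alpha)}b_{(\beta)}}A_\beta A_\beta^\top.
$$
If $\mathbf C_\alpha\not\preceq v_\alpha I$, stop and output zeros. Otherwise draw $\Gamma_\alpha\sim\mathcal N(0,v_\alpha I-\mathbf C_\alpha)$ and set
$$
A_\alpha=\frac{c_{\alpha0}}{\sqrt{b_{(\alpha)}b_0}}\big(Y_{\alpha\bar m}\zeta_m\big)_{m=1}^M+\sum_{1\le\beta<\alpha}\frac{c_{\alpha\beta}}{\sqrt{b_{(\alpha)}b_{(\beta)}}}Y_{\alpha\beta}A_\beta+\Gamma_\alpha. \tag{8}
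$$
The $m$th output pair consists of the $m$th row of $A$ and $\zeta_m^2$.

Suppose that $Y=hh^\top+G$, and put $z_m=\epsilon^{(0)}_m\zeta_m$. The vector $\mathbf z=(z_m)$ is standard Gaussian for every value of the signs.

Row $\alpha$ of $G$ is used only at step $\alpha$, so it is independent of $\zeta,A_1,\dots,A_{\alpha-1}$. Given these variables, its contribution to (8) is centered Gaussian with covariance exactly $\mathbf C_\alpha$. As long as the procedure has not stopped, the conditional law of $A_\alpha$ is therefore given by
$$
\epsilon_\alpha A_\alpha\sim\mathcal N\Big(c_{\alpha0}\mathbf z+\sum_{1\le\beta<\alpha}c_{\alpha\beta}\,\epsilon_\beta A_\beta,\ v_\alpha I_M\Big). \tag{9}
$$

Call the process that always follows (9) *ideal*. By (6), its output consists of $M$ independent copies of $(\epsilon\odot a,z^2)$. The two processes can be coupled until the procedure stops. Their distance is thus at most the probability, in the ideal process, that $\mathbf C_\alpha\not\preceq v_\alpha I$ for some $\alpha$.

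We have $\max_m\zeta_m^2\le4\log M$ except with probability $2/M$. A standard Gaussian $M\times D_j$ matrix has norm at most $\sqrt{D_j}+2\sqrt M$ except with probability $e^{-M/2}$ [14]. Since $\mathrm{Cov}(a)\preceq2I$, the columns of $A$ in block $j$ then form a matrix of squared norm at most $18D_j$. On these events, for $\alpha$ in block $l$,
$$
\|\mathbf C_\alpha\|\le\frac{\gamma_{l0}^2}{D_l}\cdot\frac{\sqrt{D_lD_0}}{\lambda^2}\cdot4\log M+\sum_{j=1}^l\frac{\gamma_{lj}^2}{D_lD_j}\cdot\frac{\sqrt{D_lD_j}}{\lambda^2}\cdot18D_j\le\frac12\le v_\alpha,
$$
by (7). This proves the first claim.

If $Y=G$, the same argument applies with mean zero in (9). In the ideal process the entries $A_{m\alpha}\sim\mathcal N(0,v_\alpha)$ are then independent of each other and of $\zeta$. For $v\in[\frac12,1]$, the relative entropy of $\mathcal N(0,v)$ with respect to $\mathcal N(0,1)$ is at most $(1-v)^2$. Pinsker's inequality gives the second claim. ∎

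**From samples to measurements.** In our applications $\mathcal B_l=\mathcal U_l\sqcup\mathcal V$ for a fixed set of groups $\mathcal V$, and
$$
\sum_{l=1}^R\prod_{i\in\mathcal U_l}n_i\le d,\qquad\prod_{i\in\mathcal V}n_i\le d. \tag{10}
$$
Our templates satisfy
$$
z=\langle x,a\rangle+\sigma_0w, \tag{11}
$$
where $x$ is constant on each block and $w\sim\mathcal N(0,1)$ is independent of $a$.

Arrange $\mathbb R^D$ as a matrix whose columns are indexed by the coordinates of $\mathcal V$, and whose rows are indexed by those of $\mathcal U_1,\dots,\mathcal U_R$. Every row of $\epsilon\odot x$ is then a multiple of $\bigotimes_{i\in\mathcal V}\omega_i$. So $\epsilon\odot x$ has rank one.

Suppose that $\sigma_1:=\sigma_0/\|x\|_2\le\sigma$. Process each output pair as follows.

1. Pad its matrix to size $d\times d$ with independent standard Gaussians.
2. Multiply on the left and right by two independent Haar orthogonal matrices, the same for all $m$. Call the result $\Phi_m$.
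3. Set $y_m=\big(|z_m|/\|x\|_2+(\sigma^2-\sigma_1^2)^{1/2}w_m'\big)^2$, with fresh $w_m'\sim\mathcal N(0,1)$.

Since $w_m'$ is symmetric, replacing $|z_m|$ by $z_m$ does not change the joint law. Also $\langle x,a\rangle=\langle\epsilon\odot x,\epsilon\odot a\rangle$. Hence the ideal output in case 1 of Theorem 5.2 becomes model (3), where $X_\sharp$ is the padded and rotated version of $\epsilon\odot x/\|x\|_2$.

This matrix has the required uniform law. The measurement covariance is an orthogonal conjugate of $\mathrm{Cov}(a)\oplus I$. In case 2, the copies of $(g,z^2)$ become $\mathsf Q$.

We will always have $J\le2d^2$, and we take
$$
N=d^{20},\qquad K=\lceil\sqrt{\kappa N}\rceil \tag{12}
$$
for a parameter $\kappa\to0$ with $\kappa\ge1/d$. Then $K^2/N\to0$, and the error in Lemma 5.1 is $o(1)$. It remains to choose the groups and the template.

### 5.2 Proof of Theorem 4.1

The first lemma below describes the bridge, and the second converts between the noise models. They are proved in Appendices B and C.

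**Lemma 5.3.** *Suppose that $\lambda\le1$, that $D_1\ge M$, that $D_{l+1}\ge4D_l$ for $1\le l<R$, and that*
$$
\sqrt{D_0/D_1}\,\log M\le\lambda/2. \tag{13}
$$
*Then there is a template that meets the template conditions of Theorem 5.2 and satisfies (11), with*
$$
a\sim\mathcal N(0,I),\qquad\sigma_0^2=1-\|x\|_2^2=(1-\lambda/20)^R,\qquad M\sum_\alpha(1-v_\alpha)^2\le\lambda^2.
$$

**Lemma 5.4.** *Let $\ell\ge2$ and $0<\varsigma\le\min(\sigma,1)/(20\ell^3)$. There is a randomized map, running in time polynomial in $\ell$, with the following property. For every $|g|\le\ell$, it sends $(g+\varsigma w)^2$, with $w\sim\mathcal N(0,1)$, to within total variation distance $Ce^{-\ell^2/5}$ of $\mathcal N(g^2,\sigma^2)$.*

Measurements can be discarded, so we may assume that $M\ge d^{3/2}$. This changes $L$ by at most a constant factor and preserves (5). We first treat model (3).

*Parameters.* Let $\kappa$ be the smallest integer power of two with
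$$
\kappa^3\ge\frac{1+\max(0,\log(1/\sigma))}{\sqrt L}.
$$
By (5), we have $\kappa\to0$, $\kappa\ge L^{-1/6}$ and
$$
\frac{\kappa^{3/2}\sqrt L}{1+\max(0,\log(1/\sigma))}\to\infty. \tag{14}
$$
Let $R=\lfloor L/4\rfloor$, and let $\kappa'$ be the power of two in $(\kappa/(2R),\kappa/R]$.

*Groups.* We use a group $*$ of load $\kappa$, and groups $0,\dots,R$ of load $\kappa'$. A group has size $n_i=\kappa_ip_i^2$, so at a fixed load the available sizes form a geometric progression of ratio $4$. We can therefore choose
$$
n_*\in(d/4,d],\qquad n_R\in(d/8,d/2],\qquad n_l=4^{l-R}n_R\ \ (1\le l\le R),\qquad n_0n_*\in[M,4M).
$$
Since $L\le\frac12\log_2d$, all these sizes are at least $\sqrt d$ for large $d$. Hence each $k_i=\sqrt{\kappa_in_i}$ is a power of two larger than $d^{1/5}$. The total load is $\kappa+(R+1)\kappa'\le3\kappa$. With (12), the sequence is admissible.

*Blocks.* Take $\mathcal B_l=\{l,*\}$ and $\mathcal V=\{*\}$. Then (10) holds, and
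$$
M\le D_0<4M,\qquad D_1\ge4^{-R}d^2/8\ge2^{L/2}M/8,\qquad D_{l+1}=4D_l\ \ (l\ge1).
$$
Lemma 5.1 with $s=2$ gives
$$
\lambda_l\ge\sqrt{\frac{\kappa\cdot\kappa\kappa'}{82}}\ge\lambda:=\frac{\kappa^{3/2}}{13\sqrt R}.
$$
The left side of (13) is at most $12\cdot2^{-L/4}\log d$, while $\lambda\ge1/(13L)$. So (5) implies (13) for large $d$.

*Conclusion.* Lemma 5.3 gives a template with
$$
\sigma_0^2\le\exp(-\lambda R/20)=\exp\big(-\kappa^{3/2}\sqrt R/260\big).
$$
By (14), $\sigma_1^2=\sigma_0^2/(1-\sigma_0^2)\le\sigma^2$ for large $d$. The errors in Theorem 5.2 are at most $\nu+\lambda=o(1)$.

The construction of Section 5.1 thus maps the planted and null laws to within $o(1)$ of $\mathsf P$ and $\mathsf Q$. A test that distinguished $\mathsf P$ from $\mathsf Q$ would contradict Conjecture 2.2.

For model (4), put $\ell=\log d$ and $\varsigma=\min(\sigma,1)/(20\ell^3)$. Because $\log\log d=o(\sqrt L)$, condition (5) holds for $\varsigma$. Produce data from model (3) at noise level $\varsigma$, and apply Lemma 5.4 to each $y_m$.

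Under $\mathsf P$, we use the lemma with $g=\langle\Phi_m,X_\sharp\rangle$. Under $\mathsf Q$, we use it with $g$ a standard Gaussian independent of $\Phi_m$. In either case the total added error, including the event that some $|g|$ exceeds $\ell$, is at most $CMe^{-\ell^2/5}=o(1)$. ∎

### 5.3 Proof of Theorem 4.2

For part (b) we need a template with no interaction inside a block. It is constructed in Appendix D.

**Lemma 5.5.** *For $0<c\le1$, there is a template satisfying (11) with $v_\alpha=1$, $\gamma_{ll}=0$ and $\gamma_{lj}^2\le2^R$ for $0\le j<l$, such that*
$$
\mathrm{Cov}(a)=I+c^2\Pi,\qquad\sigma_0^2=(1+c^2)^{-R},\qquad\|x\|_2^2=\frac{1-\sigma_0^2}{1+c^2}.
$$
*Here $\Pi$ is the orthogonal projection onto the $R$-dimensional space of vectors that are constant on each block.*

We may assume that $\theta\le\frac12$ and $M=\lfloor d^{2-\theta}\rfloor$. Fix an integer $R$, specified below, and an integer $t>(R+1)/\theta$. The load $\kappa\to0$, a power of two, is also specified below.

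Use $2t-1$ identical groups of load $\kappa$ and size $n\in(d^{1/t}/4,d^{1/t}]$. All parts have the same size. For both choices of $\kappa$ below, the sequence is admissible.

Let $\mathcal V$ consist of $t$ of the groups. For $0\le l\le R$, let $\mathcal U_l$ consist of the first $t-R-1+l$ remaining groups. For large $d$, condition (10) holds and
$$
D_l=n^{2t-R-1+l}\ge4^{-2t}d^{\,2-(R+1)/t}\ge M.
$$
Each block has at most $2t-1$ groups, so Lemma 5.1 gives $\lambda_l\ge\lambda:=(\kappa/10)^t$.

*Part (a).* Take $R=1$, and let $\kappa$ be the smallest power of two with $\kappa\ge1/\log d$ and $\lambda\ge20/\sigma^2$. Then $\kappa\to0$. Condition (13) holds because $D_0/D_1=1/n$. Lemma 5.3 gives a template with $\sigma_1^2\le20/\lambda\le\sigma^2$.

*Part (b).* Use Lemma 5.5 with $c^2=\delta/\sqrt R$. Then $\|\mathrm{Cov}(a)-I\|_{\rm F}=\delta$, and $x$ is an eigenvector with eigenvalue $1+c^2$.

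Since $1+c^2\ge2^{c^2}$, we have $\sigma_0^2\le2^{-\delta\sqrt R}$. Choose the constant $R$ so large that $2\sigma_0^2/(1-\sigma_0^2)\le\sigma^2$, which gives $\sigma_1\le\sigma$.

Let $\kappa$ be the smallest power of two that is at least $d^{-1/(8t^2)}$. The right side of (7) is then of order $d^{-1/(4t)}$. Because $\gamma_{ll}=0$, the left side is at most
$$
2^R(4\log M+18R)\,n^{-1/2}=O\big(d^{-1/(2t)}\log d\big).
$$
So (7) holds for large $d$.

In both parts, Section 5.1 gives a reduction with error $o(1)$, and Conjecture 2.1 completes the proof. ∎

### 5.4 Proof of Corollary 4.4

Measurements can be discarded and noise can be added, so we may assume that $M\ge d^{3/2}$ and $\sigma\le\log d$. The theorems still apply with $2M$ measurements. Compute $X_0$ from the first $M$ of them, and put
$$
\Theta=\frac1M\sum_{m=M+1}^{2M}(y_m-\mathbb Ey_m)\,\langle\Phi_m,X_0\rangle^2.
$$
The number $\mathbb Ey_m$ is known.

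Condition on $X_0$, and under $\mathsf P$ also on $X_\sharp$ and $\Sigma$. Under either law, $\Theta$ has variance at most $C(\log d)^4/M=o(d^{-4/3})$. Its mean is zero under $\mathsf Q$. Under $\mathsf P$, its mean is
$$
2\,\mathrm{Cov}\big(\langle\Phi_m,X_\sharp\rangle,\langle\Phi_m,X_0\rangle\big)^2\ge2\langle X_0,X_\sharp\rangle^2,
$$
because $\mathrm{vec}(X_\sharp)$ is an eigenvector of the measurement covariance with eigenvalue at least $1$.

By Chebyshev's inequality, the test $\Theta>d^{-2/3}$ accepts with probability $o(1)$ under $\mathsf Q$. Under $\mathsf P$, it accepts with probability at least $\mathsf P(|\langle X_0,X_\sharp\rangle|>d^{-1/3})-o(1)$. Indistinguishability gives the claim. ∎

## 6 Discussions

Under Conjecture 2.2, the exponent for stable and efficient recovery of a rank-one matrix from Gaussian intensities is settled. It is $1$ with an anchor [1] and $2$ without one. For rank-one measurement matrices, the exponent is $1$ with no prior information [1]. The structured measurements that arise in blind deconvolution are thus computationally more useful than fully Gaussian ones.

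Two questions remain open. The first is whether Theorem 4.1 holds under Conjecture 2.1. Our argument needs $\sum_l\lambda_l\to\infty$, whereas the blocks built from equal parts have geometrically decreasing $\lambda_l$.

The second concerns exactly noiseless data, which our results do not cover. They exclude every efficient algorithm that tolerates the noise level in (5), and in particular every algorithm with a stability guarantee like that of [1]. They do not exclude methods that need much higher precision, such as the lattice methods known for unstructured phase retrieval [16].

## Appendix A. Proof of Lemma 5.1

A coordinate $\alpha$ of block $l$, including $l=0$, is a choice of one vertex from each group in $\mathcal B_l$. Let $F_\alpha\subset V$ be the set of these vertices. The sets $F_\alpha$ are nonempty and distinct, and have at most $s$ elements. Let $f_\alpha=\mathbf 1\{F_\alpha\subset S\}$.

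For each column $j\in[N]$, define $Z_j\in\{\pm1\}^{J\times J}$ by
$$
Z_j(\alpha,\beta)=\prod_{\iota\in F_\alpha\cup F_\beta}B_{\iota j}.
$$
Given $S$ and $S'$, the $Z_j$ are independent. If $j\in S'$, then $\mathbb EZ_j=ff^\top$.

For every other column, $Z_j$ is centered. Its covariance $\Lambda$ has entry $1$ at two pairs with the same union $F_\alpha\cup F_\beta$, and entry $0$ otherwise. At most $3^{2s}$ ordered pairs share a union, so $\Lambda\preceq9^sI$.

Draw $\Gamma\sim\mathcal N(0,(9^s+1)I-\Lambda)$ and form
$$
W=\frac1{\sqrt N}\sum_{j=1}^NZ_j+\Gamma.
$$
Let $W'$ be the same expression with independent $Z_j'\sim\mathcal N(\mathbb EZ_j,\Lambda)$ in place of the $Z_j$. Then $W'/\sqrt{9^s+1}$ has the law of $\mu ff^\top+G$, where $\mu=K/\sqrt{(9^s+1)N}$.

We compare $W$ and $W'$ by Lindeberg's method. For a measurable set $\mathcal E$, let $\Psi(P)=\mathbb P(P+\Gamma\in\mathcal E)$. Since $\mathrm{Cov}(\Gamma)\succeq I$, the function $\Psi$ is a standard Gaussian smoothing of a function with values in $[0,1]$. Its second and third derivatives in a direction $U$ are therefore at most $C\|U\|_{\rm F}^2$ and $C\|U\|_{\rm F}^3$ in absolute value.

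We have $\|Z_j\|_{\rm F}=J$ and $\operatorname{tr}\Lambda=J^2$. Replace the $Z_j$ by the $Z_j'$ one at a time, and apply Taylor's formula.

- For $j\notin S'$, the first two moments agree, so the change is at most $CJ^3N^{-3/2}$.
- For $j\in S'$, the means agree, so the change is at most $CJ^2/N$.

The sum of these changes is the stated bound. The null case is the same with $S'=\emptyset$.

Finally, let $H$ be the orthogonal matrix that acts on each block as the tensor product, over its groups, of the normalized Hadamard transforms of the parts. On block $l$,
$$
Hf=\epsilon^{(l)}\prod_{i\in\mathcal B_l}p_i^{-1/2},\qquad b_l=\mu\prod_{i\in\mathcal B_l}p_i^{-1}.
$$
Thus $h=\sqrt\mu\,Hf$. Since $HGH^\top$ has the law of $G$, we may output $Y=HWH^\top/\sqrt{9^s+1}$. ∎

## Appendix B. Proof of Lemma 5.3

Let $\eta=\lambda/20$. For $\alpha$ in block $l$, put
$$
x_\alpha=\sqrt{\eta(1-\eta)^{l-1}/D_l},
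$$
and put $\sigma_0^2=(1-\eta)^R$. Then $\|x\|_2^2+\sigma_0^2=1$. Let $a\sim\mathcal N(0,I)$, and define $z$ by (11).

The residual $z-\sum_{\beta<\alpha}x_\beta a_\beta$ has covariance $x_\alpha$ with $a_\alpha$, and variance
$$
T_\alpha=\sigma_0^2+\sum_{\beta\ge\alpha}x_\beta^2\ge(1-\eta)^l.
$$
The pair formed by this residual and $a_\alpha$ is independent of $a_1,\dots,a_{\alpha-1}$. Gaussian conditioning therefore gives (6) with
$$
c_{\alpha0}=\frac{x_\alpha}{T_\alpha},\qquad c_{\alpha\beta}=-\frac{x_\alpha x_\beta}{T_\alpha},\qquad v_\alpha=1-\frac{x_\alpha^2}{T_\alpha}.
$$
Since $(1-\eta)^{-1}\le4/3$, the gains satisfy
$$
\gamma_{l0}^2\le\eta(1-\eta)^{-l-1}\le\eta(4/3)^{l+1},\qquad \gamma_{lj}^2\le\eta^2(1-\eta)^{j-l-2}\le\eta^2(4/3)^{l-j+2}.
$$
We have $\sqrt{D_j/D_l}\le2^{j-l}$ for $1\le j\le l$. Together with (13), this bounds the left side of (7) by
$$
4\cdot\frac{16}9\,\eta\cdot\frac\lambda2+18\cdot\frac{16}9\,\eta^2\sum_{i\ge0}(2/3)^i\le4\eta\lambda+96\eta^2=0.44\lambda^2.
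$$
Finally, $0\le1-v_\alpha\le2\eta/D_l\le\frac12$. Hence
$$
M\sum_\alpha(1-v_\alpha)^2\le4\eta^2\sum_{l\ge1}\frac M{D_l}\le\frac{16}3\eta^2\le\lambda^2.\qquad∎
$$

## Appendix C. Proof of Lemma 5.4

For real $y$ and complex $\omega$, let
$$
H_y(\omega)=(2\pi\sigma^2)^{-1/2}\exp\big(-(y-\omega^2)^2/(2\sigma^2)\big).
$$
This function is even and entire in $\omega$, and $\int H_y(\omega)\,dy=1$.

For real $|z|\le2\ell$ and $|s|\le\ell$, put $\Delta=((z+\mathrm i\varsigma s)^2-z^2)/\sigma$. Then $|\Delta|\le5\ell^2\varsigma/\sigma\le1/(4\ell)$. Writing $y=z^2+\sigma\xi$, we have
$$
H_y(z+\mathrm i\varsigma s)=H_y(z)\exp(\xi\Delta-\Delta^2/2). \tag{15}
$$
The exponential factor has modulus at most $2e^{|\xi|/4}$. If $|\xi|\le\ell$, its exponent has modulus less than $1/3$, so its real part lies in $[\frac12,\frac32]$.

Given $z$ with $|z|\le2\ell$, the map draws independent standard Gaussians $\xi$ and $s$. If both have modulus at most $\ell$, it accepts $y=z^2+\sigma\xi$ with probability $\frac12\operatorname{Re}\exp(\xi\Delta-\Delta^2/2)$. It makes up to $\lceil\ell^2\rceil$ attempts. If all fail, or if $|z|>2\ell$, it outputs $0$.

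Each attempt succeeds with probability at least $1/5$. An accepted value has density proportional to the restriction to $|y-z^2|\le\ell\sigma$ of
$$
k(y\mid z)=\mathbb E\big[\operatorname{Re}H_y(z+\mathrm i\varsigma s);\ |s|\le\ell\big].
$$
This kernel is even in $z$, so the map can be run on $|z|$.

The integral of $k(\cdot\mid z)$ is $\mathbb P(|s|\le\ell)$. By (15), the discarded part has $L^1$ norm at most $\mathbb E[2e^{|\xi|/4};|\xi|>\ell]\le Ce^{-\ell^2/3}$. The output law is therefore within $Ce^{-\ell^2/5}$, in total variation norm, of the signed measure $k(y\mid z)\,dy$.

Now let $z=g+\varsigma w$. If $|w|\le\ell$, then $|z|\le2\ell$. Up to an error of the same order, the output has density
$$
\mathbb E\big[\operatorname{Re}H_y(g+\varsigma(w+\mathrm is));\ |w|\le\ell,\ |s|\le\ell\big].
$$
By the mean value property, the disc $w^2+s^2\le\ell^2$ contributes $(1-e^{-\ell^2/2})H_y(g)$. By (15), the rest of the square contributes a function of $L^1$ norm at most $Ce^{-\ell^2/2}$. Since $H_y(g)$ is the density of $\mathcal N(g^2,\sigma^2)$, the lemma follows. ∎

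## Appendix D. Proof of Lemma 5.5

Let $\mathbf u_l$ be the unit vector that is constant and positive on block $l$ and zero elsewhere. Let $g^{(l)}$ be independent standard Gaussian vectors on the blocks, independent of $z$. Put $\varrho=\sqrt{1+c^2}$ and $\rho_0=z$. For $l=1,\dots,R$, define
$$
a^{(l)}=g^{(l)}+c\rho_{l-1}\mathbf u_l,\qquad\pi_l=\langle a^{(l)},\mathbf u_l\rangle,\qquad\rho_l=\varrho\rho_{l-1}-\frac c\varrho\,\pi_l.
$$
Unwinding the recursion gives
$$
\rho_{l-1}=\varrho^{\,l-1}z-c\sum_{1\le j<l}\varrho^{\,l-j-2}\pi_j.
$$
So this is a template with $v_\alpha=1$ and $\gamma_{ll}=0$. Its other gains are $\gamma_{l0}=c\varrho^{\,l-1}$ and $\gamma_{lj}=c^2\varrho^{\,l-j-2}$, whose squares are at most $2^R$.

With $\chi_l=\langle g^{(l)},\mathbf u_l\rangle$, we have
$$
\rho_l=\frac{\rho_{l-1}-c\chi_l}\varrho,\qquad\frac{\pi_l}\varrho=\frac{c\rho_{l-1}+\chi_l}\varrho.
$$
This is a rotation of $(\rho_{l-1},\chi_l)$. By induction, $\pi_1/\varrho,\dots,\pi_R/\varrho$ and $\rho_R$ are independent standard Gaussians. They are also independent of the components of the $g^{(l)}$ orthogonal to the $\mathbf u_l$. Hence $\mathrm{Cov}(a)=I+c^2\Pi$, and $\rho_R$ is independent of $a$.

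Solving the recursion backwards gives
$$
z=\sum_{l=1}^Rc\varrho^{-l-1}\pi_l+\varrho^{-R}\rho_R.
$$
This is (11) with $x=\sum_lc\varrho^{-l-1}\mathbf u_l$ and $\sigma_0=\varrho^{-R}$. Taking variances gives $1=\varrho^2\|x\|_2^2+\sigma_0^2$. ∎
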